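# A SHORT PROOF OF THE MAJUMDAR–STUFKEN THEOREM ON OPTIMAL DESIGNS FOR ORDERED UNITS

Claude

*Autonomous unpublished manuscript*

Majumdar and Stufken found maximin universally optimal block designs for a mixed model with a linear trend inside each block. The main task in their proof is to find the best order of treatments within a block, which they do by different arguments for different block sizes. We show that one elementary inequality settles all block sizes and all parameter values. It is obtained by centering the replications at an odd integer nearest to their mean. The proof is self-contained, and it also gives a single formula for the loss caused by misspecified parameters.

**1. Introduction.** When the units of a block are used one after another, or lie side by side, the response may drift along the block. The experimenter then has two aims. Treatments should be replicated as evenly as possible within the block, to guard against the block effect, and each treatment should be centered in the block, to guard against the drift. These aims can conflict. For example, only one of the treatments that occur once can be placed at the center.

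Bradley and Yeh [2] developed the theory of trend-free block designs for a trend common to all blocks. Jacroux, Majumdar and Shah [4] obtained optimal designs when each block has its own fixed effect and fixed slope; see also Majumdar and Martin [6]. Majumdar and Stufken [7] allowed these effects to be random. In their model the two aims receive weights $\lambda_0$ and $\lambda_1$, and their main result, Theorem 3.6, gives optimal designs for all values of the weights. We know of no other proof of it in this generality.

For $v$ treatments in blocks of size $k$, the proof in [7] uses two different arguments when $k<2v$ and a further one when $k\ge 2v$. The last rests on an exchange lemma, with four regimes, which finds the best replications for each possible number of oddly replicated treatments. The resulting bound is then optimized in two parity cases.

We will measure the replications from an odd integer $\ell$ nearest to $k/v$, and count only the treatments that occur exactly $\ell$ times. The triangle inequality then does the work of the exchange lemma, and it disposes of both cases with $k<2v$ at the same time. This step is the contribution of the present paper. The reduction to a single block follows [7], and the other borrowed ingredients are identified in Remark 3.6.

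Section 2 describes the model. Section 3 states the inequality, the optimal orders and the theorem, and Section 4 gives a consequence for robustness. The two lemmas of Section 3 are proved in Section 5.

**2. Setup and basic results.** There are $v\ge2$ treatments and $b$ blocks, each with $k\ge2$ ordered units. A design $d$ is a $k\times b$ array whose entry $d(p,j)\in\{1,\dots,v\}$ is the treatment at position $p$ of block $j$. Put

$$\phi(p)=c\,(2p-k-1),\qquad c=\sqrt{3/(k(k^2-1))},$$

so that $\phi=(\phi(1),\dots,\phi(k))'$ is a unit vector orthogonal to $\mathbf 1_k$. Let $X_{dj}$ be the $k\times v$ position–treatment incidence matrix of block $j$. Let $M_d=\sum_jX_{dj}'$, and let $\mathbf r_d=M_d\mathbf 1_k$ be the vector of replications.

In the model of [7], different blocks are uncorrelated. The observations in block $j$ have mean $X_{dj}\tau+\mu\mathbf 1_k+\theta_0\phi$ and a covariance matrix $\Sigma$ that satisfies, in the Löwner ordering,

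$$\Sigma\preceq\Sigma_0=\sigma_{0\varepsilon}^2\mathbf I_k+\sigma_{0\beta}^2\mathbf 1_k\mathbf 1_k'+\sigma_{0\theta}^2\phi\phi'.$$

With $\lambda_0=\sigma_{0\beta}^2/(\sigma_{0\varepsilon}^2+k\sigma_{0\beta}^2)$ and $\lambda_1=\sigma_{0\theta}^2/(\sigma_{0\varepsilon}^2+\sigma_{0\theta}^2)$, the matrix $\sigma_{0\varepsilon}^2\Sigma_0^{-1}$ equals

$$W=(w_{pq})=\mathbf I_k-\lambda_0\mathbf 1_k\mathbf 1_k'-\lambda_1\phi\phi'.$$

We allow the full range

$$0\le\lambda_0\le1/k,\qquad 0\le\lambda_1\le1,\tag{2.1}$$

whose upper endpoints represent fixed effects. The *minimal information matrix* $C_d^L$ is defined by

$$\sigma_{0\varepsilon}^2C_d^L=\sum_{j=1}^bX_{dj}'WX_{dj}-\frac{1-k\lambda_0}{bk}\,\mathbf r_d\mathbf r_d'-\frac{1-\lambda_1}{b}\,M_d\phi\phi'M_d'.\tag{2.2}$$

As in [7], a design is *maximin universally optimal* if its matrix $C_d^L$ has the largest trace among all designs and is *completely symmetric*, that is, constant on the diagonal and constant off it.

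The name is justified as follows. Completing the square shows that the quadratic form of (2.2) at $x$ is the minimum over $\alpha,\gamma$ of $\sum_jz_j'Wz_j$, where $z_j=X_{dj}x-\alpha\mathbf 1_k-\gamma\phi$. Hence $C_d^L$ is nonnegative definite with zero row sums. The true information matrix for $\tau$ is given by the same minimum with $\Sigma^{-1}$ in place of $W$, so it is at least $C_d^L$. Finally, by Proposition 1 of Kiefer [5], a completely symmetric matrix of maximal trace in such a class minimizes every criterion $\Phi$ that is convex, is invariant under relabeling of treatments, and has $\Phi(aC)$ nonincreasing in $a\geq 0$.

**3. Optimal designs.** An *order* is a sequence $\pi=(\pi(1),\dots,\pi(k))$ of treatments. Let $n_i$ be the number of positions that it gives to treatment $i$, and let $h_i$ be the sum of $\phi(p)$ over these positions. Set

$$m=\lfloor k/v\rfloor,\qquad \ell=\text{the odd member of }\{m,m+1\},$$

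and define

$$G(\pi)=\lambda_0\sum_{i=1}^v(n_i-\ell)^2+\lambda_1\sum_{i=1}^vh_i^2.$$

Since $\sum_in_i=k$, a block with order $\pi$ and incidence matrix $X$ has

$$\operatorname{trace}(X'WX)=k-\lambda_0\sum_in_i^2-\lambda_1\sum_ih_i^2=k-\lambda_0\ell(2k-\ell v)-G(\pi).$$

Thus the *optimal orders* of [7], which maximize this trace, are the minimizers of $G$.

Let $d$ be any design, with columns $\pi^{(1)},\dots,\pi^{(b)}$. From (2.1), (2.2) and $\mathbf r_d'\mathbf r_d\ge(bk)^2/v$, we get

$$\sigma_{0\varepsilon}^2\operatorname{trace}(C_d^L)\le\sum_{j=1}^b\bigl(K-G(\pi^{(j)})\bigr),\tag{3.1}$$

where $K=k-\lambda_0\ell(2k-\ell v)-k(1-k\lambda_0)/v$. Call a row *uniform* if it contains all $v$ treatments equally often. If every row of $d$ is uniform, then $\mathbf r_d=(bk/v)\mathbf 1_v$ and $M_d\phi=0$, so equality holds in (3.1).

DEFINITION 3.1. An array in $v$ symbols is *semibalanced* (Rao [9]) if no column repeats a symbol and, in any two rows, all unordered pairs of distinct symbols occur in equally many columns. Suppose that $\pi$ uses $k^*$ distinct treatments. Take a $k^*\times b$ semibalanced array with uniform rows, and label its rows by these treatments. The design whose $p$th row is the row labeled $\pi(p)$ is said to be *based on* $\pi$.

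These are the designs of form (3.1) in [7] whose first column is $\pi$ up to relabeling. Uniformity is part of the definition there too. It is automatic when $k^*\ge3$, because the frequencies of a symbol in any two rows add up to $2b/v$.

Let $d$ be based on $\pi$. Its rows are uniform and each column is a relabeling of $\pi$, so

$$\sigma_{0\varepsilon}^2\operatorname{trace}(C_d^L)=b\,(K-G(\pi)).\tag{3.2}$$

Also, entry $(i_1,i_2)$ of $\sum_jX_{dj}'WX_{dj}$ is $\sum_{p,q}w_{pq}\,\#\{j:d(p,j)=i_1,\ d(q,j)=i_2\}$. As $W$ is symmetric, this equals

$$\frac bv\sum_{p,q:\ \pi(p)=\pi(q)}w_{pq}\quad\text{if }i_1=i_2,\qquad\quad \frac{b}{\binom v2}\sum_{p<q:\ \pi(p)\ne\pi(q)}w_{pq}\quad\text{if }i_1\ne i_2.$$

All three terms of (2.2) are therefore completely symmetric, and so is $C_d^L$. It remains to minimize $G$.

3.1. *A bound for all block sizes.* Let $\eta=\min_p\phi^2(p)$, which is $0$ for odd $k$ and $c^2$ for even $k$. Define $e_1\le\dots\le e_k$ as follows.

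- If $k<2v$, so that $\ell=1$, they are the numbers $\phi^2(1),\dots,\phi^2(k)$ in nondecreasing order.
- If $k\ge2v$, so that $\ell\ge3$, they all equal $\eta$.

Put $U=v-|k-\ell v|$, and note that $0\le U\le\min(v,k)$. For $u=0,\dots,U$, let

$$g(u)=\lambda_0(v-u)+\lambda_1(e_1+\dots+e_u).$$

The increments $g(u)-g(u-1)=\lambda_1e_u-\lambda_0$ are nondecreasing, so $g$ is minimized at

$$u^*=\#\{t:1\le t\le U,\ \lambda_1e_t\le\lambda_0\}.$$

LEMMA 3.2. *Every order $\pi$ satisfies $G(\pi)\ge g(u^*)$.*

3.2. *Optimal orders.* For $\max(0,k-v)\le s\le k/2$, write

$$\pi_s=(i_1,\dots,i_s,\ i_{s+1},\dots,i_{k-s},\ i_s,\dots,i_1),$$

with $i_1,\dots,i_{k-s}$ distinct. Let $s^*$ be the number of positions $p<(k+1)/2$ for which $\lambda_1\phi^2(p)>\lambda_0$.

LEMMA 3.3. *In each of the following cases, an order $\pi^*$ as described exists, and every such order has $G(\pi^*)=g(u^*)$.*

(i) *If $k<2v$, take $\pi^*=\pi_s$ with $s=\max(s^*,k-v)$.*

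(ii) *If $k\ge2v$ and $\lambda_1\eta\le\lambda_0$, take all $n_i\in\{m,m+1\}$, with $h_i=0$ for even $n_i$ and $h_i^2=\eta$ for odd $n_i$.*

(iii) *If $k\ge2v$ and $\lambda_1\eta>\lambda_0$, take all $n_i\in\{\ell-1,\ell+1\}$ and all $h_i=0$.*

3.3. *Optimal designs.* The two lemmas give the main result.

THEOREM 3.4 (Majumdar and Stufken [7]). *Let $\lambda_0,\lambda_1$ satisfy (2.1), and let $\pi^*$ be an order from Lemma 3.3. Then $\pi^*$ is an optimal order, and every $k\times b$ design based on $\pi^*$ is maximin universally optimal.*

PROOF. By Lemmas 3.2 and 3.3, $\pi^*$ minimizes $G$. By (3.1) and (3.2), the matrix $C_d^L$ of a design based on $\pi^*$ has maximal trace. We have already seen that it is completely symmetric. □

REMARK 3.5. Every order in Theorem 3.6 of [7] is covered. Case (i) combines the two parts of their Lemma 3.2. Of the orders in their Lemma 3.5, $\pi_{TF}^A$ (for which $\eta=0$) and $\pi_{NTF}$ fall under (ii), and $\pi_{TF}^C$ falls under (iii), their $\xi$ being $\ell-1$. The order $\pi_{TF}^B$ has $n_i=m=\ell-1$ and $h_i=0$ for all $i$, so it falls under whichever of (ii) and (iii) applies. As noted in [7], the values $\lambda_0=1/k$, $\lambda_1=1$ give the results of [4].

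REMARK 3.6. The trace argument above is that of [7], where it is credited to Majumdar and Martin [6], and complete symmetry for semibalanced arrays is in Cheng [3]. The two observations behind (5.2) below both occur in [7], the one on parity being taken from [4]. For the existence of the orders in (ii), [7] relies on constructions of Phillips and of Mukerjee and Sengupta [8]. We include a construction only for completeness. It is a version of the classical one for constant-sum arrays with three rows; see Bennett and Potts [1] for such arrays.

**4. Robustness.** Suppose that an order $\pi$ is chosen from Lemma 3.3 using incorrect values of $\lambda_0$ and $\lambda_1$, which lead to $\hat u$ in place of $u^*$. The identities (5.3) below then hold with $\hat u$, so $G(\pi)=g(\hat u)$ at the true values. By (3.2), for a design based on $\pi$, the quantity $\sigma_{0\varepsilon}^2\operatorname{trace}(C_d^L)$ falls short of the bound $b(K-g(u^*))$ by exactly

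$$b\sum_{t=\min(\hat u,u^*)+1}^{\max(\hat u,u^*)}|\lambda_1e_t-\lambda_0|.$$

This expression covers the comparisons that are made separately for $k<2v$ and $k\ge2v$ in Section 4 of [7].

**5. Proofs.** For an order $\pi$, let $u(\pi)$ be the number of treatments with $n_i=\ell$.

PROOF OF LEMMA 3.2. Put $u=\min(u(\pi),U)$. The integers $n_i-\ell$ have sum $k-\ell v$, and $v-u(\pi)$ of them are nonzero. Hence

$$\sum_i(n_i-\ell)^2\ \ge\ \sum_i|n_i-\ell|\ \ge\ \max\{v-u(\pi),\,|k-\ell v|\}\ =\ v-u.\tag{5.1}$$

By looking only at $u$ treatments of replication $\ell$, we also get

$$\sum_ih_i^2\ \ge\ e_1+\dots+e_u.\tag{5.2}$$

Indeed, if $\ell=1$, these treatments contribute the values of $\phi^2$ at $u$ distinct positions. If $\ell\ge3$, each contributes at least $\eta$: this is trivial for odd $k$, while for even $k$ the number $h_i/c$ is a sum of an odd number of odd integers. Together, (5.1) and (5.2) give $G(\pi)\ge g(u)\ge g(u^*)$. □

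PROOF OF LEMMA 3.3. Each listed order has $|n_i-\ell|\le1$ for all $i$, and $h_i=0$ whenever $n_i\ne\ell$. The treatments with $n_i=\ell$ occupy the central positions in (i), have $h_i^2=\eta$ in (ii), and are absent in (iii). Thus, with $u=u(\pi^*)$,

$$\sum_i(n_i-\ell)^2=v-u,\qquad\sum_ih_i^2=e_1+\dots+e_u,\tag{5.3}$$

and we need only check that $u=u^*$.

(i) Here $U=\min(k,2v-k)$, and exactly $k-2s^*$ positions satisfy $\lambda_1\phi^2(p)\le\lambda_0$. So $u^*=\min(k-2s^*,2v-k)=k-2s=u$.

(ii) The nonzero numbers $n_i-\ell$ are all $1$ or all $-1$. So $v-u=|k-\ell v|$, and $u=U=u^*$.

(iii) Here $u=0=u^*$.

We turn to existence, which is clear in (i). In (ii) and (iii), replications of the stated sizes with sum $k$ can be chosen. For (iii), this uses $|k-\ell v|\le v$ and the fact that $\eta>0$ forces $k$ to be even. The $u$ odd replications equal $\ell\ge3$, so $k-3u$ is even and nonnegative.

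Number the central $3u$ positions $x=1,\dots,3u$, so that $\phi$ takes the value $c(2x-3u-1)$ at $x$. With $a=\lceil u/2\rceil$, form the triples

$$(t,\ 2u-a+t,\ 3u+2-2t),\qquad 1\le t\le a,$$

$$(a+t,\ u+t,\ 3u+1-2t),\qquad 1\le t\le u-a.$$

Their first, second and third entries run through the first, second and last $u$ of these positions, respectively. The sum of $\phi$ over a triple is $\pm c(u+1-2a)$. Its square is $\eta$, because $u$ and $k$ have the same parity. Give one triple to each treatment of odd replication. Every treatment now needs an even number of further positions. Supply them from the remaining pairs $\{p,k+1-p\}$, each of which contributes $0$ to $h_i$. □
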